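\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\parskip1mm

\title[Constant Chern and Riemannian scalar curvature]{Conformally Almost K\"ahler Metrics of Constant Chern and Riemannian Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

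\begin{abstract}
On a closed symplectic manifold of dimension at least four we construct conformally almost K\"ahler metrics whose Chern and Riemannian scalar curvatures are both constant. The conformal factor may be chosen freely in advance, with a single exception: for a constant factor on a $4$-manifold with $5\chi+6\sigma\neq0$, the solutions are precisely the K\"ahler metrics of constant scalar curvature. Outside this case we can prescribe the whole first Ricci form and, keeping it fixed, lower the Riemannian scalar curvature to any smaller function. The proof is a convex integration scheme that converges in $C^\infty$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This paper is concerned with making several scalar curvatures of an almost Hermitian structure constant at the same time.

Lejmi--Upmeier \cite{LU} asked whether every closed symplectic manifold has a compatible metric that is conformal to one of constant Hermitian (or Chern) scalar curvature. They gave a positive answer when the total Hermitian scalar curvature is non-positive, extending Angella--Calamai--Spotti \cite{ACS}, and for certain ruled manifolds, where the conformal factor is a prescribed function of the moment map. Further ruled surfaces were treated by Koca--Lejmi \cite{KL}. Within a fixed conformal class the problem need not be solvable \cite{CY}. The Riemannian scalar curvature of compatible metrics has been studied separately, for instance by Kim--Sung \cite{KS}.

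In \S\ref{sec:prelim} we recall the curvature formulas and compute the symbols of the operators involved. The two scalar curvatures have the same second order part. Prescribing both therefore includes a fully nonlinear equation of first order for the norm of the Nijenhuis tensor, and the resulting system is in general not elliptic.

Our main result, Theorem~\ref{thm:main}, is stated in \S\ref{sec:main}. It applies to every closed symplectic manifold of dimension at least four and every conformal factor, apart from one case in dimension four where it is false. It says that the first Ricci form can be prescribed and that, with this form unchanged, the Riemannian scalar curvature can be lowered to an arbitrary smaller function. Hence the question of \cite{LU} has a solution that also solves the Yamabe problem (Corollary~\ref{cor:constant}). We also determine which symplectic manifolds have an almost K\"ahler metric with all three scalar curvatures constant (Corollary~\ref{cor:AK}). The theorem is an analogue of Lohkamp's results \cite{Lo} on lowering the scalar curvature of unconstrained Riemannian metrics.

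The first Ricci form is treated in \S\ref{sec:ricci}, using spirals as in Nash \cite{Na1}. In \S\ref{sec:profiles} we solve the first order equation at the level of oscillating profiles, by means of Gromov's convex integration \cite{Gr} and Kuiper's corrugations \cite{Ku}. This is the only place where topology enters. For non-compatible almost complex structures, convex integration was applied to the Nijenhuis tensor by Coelho--Placini--Stelzig \cite{CPS}.

Finally, in \S\ref{sec:analytic} we pass from a profile to a smooth exact solution. We combine an iteration in the manner of K\"all\'en \cite{Ka} with mollification as in \cite{CDS}. One non-characteristic direction at each point is enough to make the error of a step smaller than any given power of its wavelength, and this gives convergence in $C^\infty$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $m=2n\geq4$ and $f\in C^\infty(M)$ is fixed. Objects are smooth unless a H\"older class is named.

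\subsection{Scalar Curvatures}
Let $\AC(\omega)$ be the space of compatible almost complex structures. To $J\in\AC(\omega)$ belong the metric $g_J=\omega(\cdot,J\cdot)$, the Laplacian $\Delta_J=\delta d$, the Nijenhuis tensor $N_J$ and the first Ricci form $\rho_J$ of the Chern connection. The Hermitian scalar curvature is $s^H_J=2\Lambda(\rho_J)$, where the trace $\Lambda$ depends only on $\omega$. With the normalizations of \cite[\S3]{LU}, the Riemannian scalar curvature $s^g_J$ and the third scalar curvature $s_J$ satisfy
\begin{equation}\label{eq:AK}
s^H_J-s^g_J=2|N_J|^2,\qquad 4s_J=s^H_J+s^g_J .
\end{equation}
A tilde refers to the almost Hermitian structure $(J,e^{2f}g_J)$. By \cite[\S4]{LU},
\begin{equation}\label{eq:conf}
\tilde\rho_J=\rho_J+n\,d(df\circ J),\qquad
e^{2f}\tilde s^H_J=2\Lambda(\tilde\rho_J)=s^H_J+m\Delta_Jf .
\end{equation}
Together with the conformal variation of $s^g$ (see \cite[Theorem~1.159]{Be}) this gives
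\begin{equation}\label{eq:diff}
e^{2f}(\tilde s^H_J-\tilde s^g_J)=2|N_J|^2-(m-2)\Delta_Jf+(m-1)(m-2)|df|_J^2 .
\end{equation}
The right hand side involves only one derivative of $J$.

\subsection{Variation of the Ricci Form}
Fix a torsion-free connection $\nabla$ preserving $e^{2nf}\omega^n$. For a tangent vector $\dot J$ at $J$ define the $1$-form
\begin{equation}\label{eq:alpha}
\alpha(J,\dot J)(X)=\tfrac12\tr\bigl(Y\mapsto(\nabla_Y\dot J)X\bigr)+\tfrac14\tr(\dot JJ\nabla_XJ).
\end{equation}
We use the following version of Mohsen's formula, due to Garc\'{\i}a-Prada--Salamon--Trautwein \cite[Theorems~2.6 and~B]{GST}. For families $J(t)$ and $J(t,t')$,
\begin{equation}\label{eq:GST}
\partial_t\tilde\rho_J=d\,\alpha(J,\partial_tJ),\qquad
\partial_{t'}\alpha(J,\partial_tJ)-\partial_t\alpha(J,\partial_{t'}J)\ \text{ is exact}.
\end{equation}

Let $E_J$ be the bundle of $g_J$-symmetric endomorphisms anti-commuting with $J$. The map $A\mapsto Je^A$ identifies its sections with $\AC(\omega)$. By \eqref{eq:GST},
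\[
\tilde\rho_{Je^A}=\tilde\rho_J+d\,\vartheta(J,A),\qquad\text{where}\quad
\vartheta(J,A)\coloneqq\int_0^1\alpha(Je^{tA},JAe^{tA})\,dt .
\]

Now choose a base point $J_0\in\AC(\omega)$ and write $\Lambda^{p,q}$ for its bundles of forms. Then $E_{J_0}\cong S^2\Lambda^{0,1}$. Since $d\omega=0$, the tensor $N_{J_0}$ is a section of
\[
\cN\coloneqq\ker(\Lambda^{0,2}\otimes\Lambda^{0,1}\to\Lambda^{0,3}).
\]
Our unknown is a section $u=(A,\psi)$ of $\mathbf E\coloneqq E_{J_0}\oplus\R$. For $J=J_0e^A$, the map $e^{-A/2}$ is a unitary isomorphism $(TM,J_0,g_{J_0})\to(TM,J,g_J)$. We let $\nu(u)\in\Gamma(\cN)$ be the pullback of $\sqrt2N_J$ along it, and put
\begin{align*}
\Phi(u)&=\vartheta(J_0,A)+d\psi,\\
\kappa(u)&=-(m-2)\Delta_Jf+(m-1)(m-2)|df|^2_J,\\
\Psi(u)&=|\nu(u)|^2+\kappa(u).
\end{align*}
Thus $\Phi(u)=0$ implies $\tilde\rho_J=\tilde\rho_{J_0}$, while $\Psi(u)$ is the function \eqref{eq:diff}. Each of $\Phi,\nu,\kappa$ has the quasilinear form
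\begin{equation}\label{eq:quasi}
\mathsf A(x,u)\nabla u+\mathsf B(x,u)
\end{equation}
with smooth coefficients, for any fixed connection on $\mathbf E$.

\subsection{Symbols}
For a covector $\xi$ we write $\Phi_\xi,\nu_\xi,\kappa_\xi$ for the linear maps $\mathsf A(x,u)(\xi\otimes\cdot)$. Except in \S\ref{ssec:correction} they are taken at $u=0$, where
\begin{gather*}
\Phi_\xi(A,\psi)=\tfrac12\,\xi\circ J_0A+\psi\,\xi,\qquad
\nu_\xi(A,\psi)=c_0\,\xi^{0,1}\wedge A,\\
\kappa_\xi(A,\psi)=-(m-2)\,\xi(A\grad f).
\end{gather*}
Here $c_0\neq0$ is a constant and $\xi^{0,1}\wedge(w\otimes w)=(\xi^{0,1}\wedge w)\otimes w$. The second formula says that the Nijenhuis tensor is linearized by $\bar\partial$. The third comes from $\Delta_Jf=-\dv(e^{-A}\grad f)$.

For a vector $X\neq0$, let $A_X\in E_J$ be the endomorphism that fixes $X$, reverses $JX$ and vanishes on their orthogonal complement.

\begin{lem}\label{lem:symbols}
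Let $0\neq\xi\in T_x^*M$.
\begin{enumerate}
\item $\Phi_\xi$ is surjective.
\item $\Phi_\xi$ and $\kappa_\xi$ vanish on $E_\xi\coloneqq\{(A,0)\mid A\xi^\sharp=0\}$, and $\nu_\xi$ maps $E_\xi$ isomorphically onto a non-zero complex subspace $V_\xi\subset\cN_x$. As $\xi$ varies, the $V_\xi$ span $\cN_x$. When $n=2$, their union is $\cN_x$.
\item For $p_\xi\coloneqq(J_0A_{\xi^\sharp},\frac12)$ we have $\Phi_\xi p_\xi=0$, $\nu_\xi p_\xi=0$ and $\kappa_\xi p_\xi=-(m-2)\,df(J_0\xi^\sharp)$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $A\xi^\sharp$ can be prescribed arbitrarily, which gives (1). The space $E_\xi$ is the symmetric square of the orthogonal complement of $\xi^{0,1}$, while $\xi^{0,1}\wedge A=0$ only for multiples of $\xi^{0,1}\otimes\xi^{0,1}$. The tensors $(w'\wedge w)\otimes w$ span $\cN_x$, exhaust it when $n=2$, and do not change when $w'$ is made orthogonal to $w$. This gives (2). Part (3) is read off from the formulas, since $J_0A_{\xi^\sharp}$ is a multiple of $\xi^{0,1}\otimes\xi^{0,1}$.
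\end{proof}

\begin{defn}
A point $\zeta\in\cN_x$ is \emph{good} if $\zeta\neq0$ or $df_x\neq0$.
\end{defn}

At a section $u$ with $\nu(u)=\zeta$, the linearization of $(\Phi,\Psi)$ has symbol
\begin{equation}\label{eq:L}
L_\xi=\bigl(\Phi_\xi,\ 2\langle\zeta,\nu_\xi\,\cdot\,\rangle+\kappa_\xi\bigr)\colon\mathbf E_x\to T^*_xM\oplus\R .
\end{equation}

\begin{lem}\label{lem:good}
If $\zeta$ is good, there is a covector $\xi$ such that $L_\xi$ is surjective and $\nu_\xi$ does not vanish on $\ker L_\xi$.
\end{lem}

\begin{proof}
Choose $\xi$ with $\zeta\not\perp V_\xi$ or with $df(J_0\xi^\sharp)\neq0$. By Lemma~\ref{lem:symbols} the second component of $L_\xi$ is non-zero on $\ker\Phi_\xi$, so $L_\xi$ is onto. On $E_\xi$, which has real dimension at least two, $L_\xi=0$ is a single linear condition.
\end{proof}

\subsection{Regular Structures}
Let $P$ be the formal adjoint of $\Phi'(0)$. By Lemma~\ref{lem:symbols}(1), $\Phi'(0)P$ is a self-adjoint elliptic operator of order two on $1$-forms. Its kernel $Y=\ker P$ is the orthogonal complement of the image of $\Phi'(0)$.

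\begin{defn}
$J_0$ is \emph{regular} if $Y=0$. Equivalently, $(\dot J,\psi)\mapsto\alpha(J_0,\dot J)+d\psi$ is surjective.
\end{defn}

We shall need the H\"older--Zygmund space $C^{-1/3}$. Multiplication $C^{2/3}\times C^{-1/3}\to C^{-1/3}$ is bounded, the sum of the exponents being positive \cite[Theorems~2.82 and~2.85]{BCD}. So \eqref{eq:quasi} shows that $\Phi\colon C^{2/3}\to C^{-1/3}$ is a smooth map. For regular $J_0$ it follows that
\begin{equation}\label{eq:inverse}
\Phi'(u)P\colon C^{5/3}\longrightarrow C^{-1/3}
\end{equation}
is uniformly elliptic and has a uniformly bounded inverse when $\|u\|_{C^{2/3}}$ is small.

\section{Conformally Constant Metrics}\label{sec:main}

Write $\chi(M)$ for the Euler characteristic and $\sigma(M)$ for the signature.

\begin{defn}
The pair $(M,f)$ is \emph{exceptional} if $n=2$, $5\chi(M)+6\sigma(M)\neq0$ and $f$ is constant.
\end{defn}

\begin{thm}\label{thm:main}
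Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq4$, and let $f\in C^\infty(M)$ be such that $(M,f)$ is not exceptional. Let $\rho$ be any closed $2$-form representing $2\pi c_1(M,\omega)$.
\begin{enumerate}
\item There exists $J_0\in\AC(\omega)$ with $\tilde\rho_{J_0}=\rho$.
\item For every such $J_0$ and every smooth function $T<\tilde s^g_{J_0}$ there exists a smooth $J\in\AC(\omega)$, arbitrarily $C^0$-close to $J_0$, with
\[
\tilde\rho_J=\rho,\qquad\tilde s^g_J=T .
\]
\end{enumerate}
\end{thm}

The proof occupies \S\S\ref{sec:ricci}--\ref{sec:analytic}.

\begin{rem}\label{rem:sharp}
The hypotheses are sharp. When $n=2$ we have $\cN=\Lambda^{0,2}\otimes\Lambda^{0,1}$, whose Euler number is
\begin{equation}\label{eq:euler}
2c_1^2+c_2=5\chi(M)+6\sigma(M).
\end{equation}
As observed by Armstrong \cite{Ar} (see also \cite[Lemma~2]{AAD}), $N_J$ must vanish somewhere if this number is non-zero. In the exceptional case every $J$ therefore has $\tilde s^g_J=\tilde s^H_J$ at some point, and (2) fails for every $T$. Moreover, lower bounds on scalar curvature pass to $C^0$-limits of metrics \cite{Gr2,Ba}. So the conclusion of (2) can only hold for $T\leq\tilde s^g_{J_0}$.
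\end{rem}

\begin{cor}\label{cor:constant}
Suppose $(M,f)$ is not exceptional. Let $S\in C^\infty(M)$ satisfy the necessary condition $\int_Me^{2f}S\,\omega^n=4\pi n\,c_1\cdot[\omega]^{n-1}$, and put
\[
t_*=\sup\bigl\{\min\nolimits_M\tilde s^g_J\bigm|J\in\AC(\omega),\ \tilde s^H_J=S\bigr\}.
\]
Then $t_*$ is finite, and for every smooth function $T<t_*$ there is $J\in\AC(\omega)$ with $\tilde s^H_J=S$ and $\tilde s^g_J=T$. In particular, $e^{2f}g_J$ has constant Hermitian and constant Riemannian scalar curvature for some $J$, and the possible values of the second constant form a half-line.
\end{cor}

\begin{proof}
For any $J_1\in\AC(\omega)$, solve $s^H_{J_1}+2\Delta_{J_1}\psi=e^{2f}S$. Then $\rho=\rho_{J_1}+d(d\psi\circ J_1)$ has $2\Lambda(\rho)=e^{2f}S$. By Theorem~\ref{thm:main}(1) and \eqref{eq:conf}, the set defining $t_*$ is non-empty. The integral of \eqref{eq:diff} is non-negative, so $t_*\leq\max S$. Now apply Theorem~\ref{thm:main}(2) to a structure $J_0$ with $\tilde s^H_{J_0}=S$ and $\min\tilde s^g_{J_0}>\max T$. No constant larger than $t_*$ occurs, by definition.
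\end{proof}

\begin{cor}\label{cor:AK}
There is a compatible almost K\"ahler metric whose scalar curvatures $s^H$, $s$, $s^g$ are all constant if and only if one of the following holds:
\begin{enumerate}
\item $n\geq3$;
\item $n=2$ and $5\chi(M)+6\sigma(M)=0$;
\item $\omega$ is the K\"ahler form of a K\"ahler metric of constant scalar curvature.
\end{enumerate}
\end{cor}

\begin{proof}
In cases (1) and (2) use Corollary~\ref{cor:constant} with $f=0$, and \eqref{eq:AK}. Case (3) is clear. If neither (1) nor (2) holds, then for any solution $|N_J|$ is a constant function with a zero, so $J$ is integrable.
\end{proof}

\begin{rem}
For the ruled manifolds of \cite[\S6]{LU}, with moment map $\mu$, the function $f=-\log(a\mu+b)$, where $a,b>0$, is non-constant. Hence $(a\mu+b)^{-2}g_J$ has both scalar curvatures constant for a suitable $J$, with no condition on the base or on the size of the symplectic class. Unlike the structures of \cite{LU}, ours are in general neither integrable nor $S^1$-invariant. On $\C P^2\#\overline{\C P^2}$, which has $5\chi+6\sigma=20$ and no K\"ahler metric of constant scalar curvature, the admissible conformal factors are exactly the non-constant ones.
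\end{rem}

\begin{rem}
Let $f=0$ and $n\geq3$. If $2\pi c_1=\lambda[\omega]$, we obtain metrics with $\rho_J=\lambda\omega$ and constant $s^g_J$. If $J_0$ is K\"ahler, then every function $T<s^g_{J_0}$ occurs together with the Ricci form $\rho_{J_0}$, while $T\leq s^g_{J_0}$ is necessary by \eqref{eq:AK}. When $J_0$ also has constant scalar curvature $S$, the half-line of Corollary~\ref{cor:constant} is thus $(-\infty,S]$.
\end{rem}

\begin{rem}
We do not determine $t_*$ in general, nor whether it is attained. It can be smaller than the obvious bound $S$, as the symplectic forms considered by Dr\u{a}ghici \cite{Dr} show. Blow up a minimal surface $X$ of general type with $p_g>0$ until \eqref{eq:euler} vanishes. Let $\omega=\omega_0+t\operatorname{Re}\Omega$, with $\omega_0$ K\"ahler and $\Omega\neq0$ a holomorphic $2$-form, and take $f=0$. As $t\to\infty$ the volume diverges while $c_1\cdot[\omega]$ is fixed, so the constant $S$ tends to zero in $L^2$. But every metric has $\int(s^g)^2\geq32\pi^2c_1^2(X)>0$, by LeBrun \cite{LB}. Hence $t_*<S$ for large $t$.
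\end{rem}

\section{The First Ricci Form}\label{sec:ricci}

In this section $f$ is arbitrary and $\gamma=1/4$.

\subsection{Spirals}
Let $U$ be a coordinate ball, $\ell$ a function with $d\ell\neq0$ on $U$, and $b\in C_c^\infty(U)$. The pairs $(x,J)$, with $x\in U$ and $J$ a compatible complex structure on $T_xM$, form a contractible manifold. Since $n\geq2$, we can therefore choose a non-zero vector $X(x,J)\in\ker d\ell\cap J\ker d\ell$ depending smoothly on $(x,J)$. Define
\[
W_\eps(J)=2\sqrt\eps\,b\,e^{-\theta J}A_{X(x,J)}\in E_J,\qquad\theta=\ell/\eps .
\]
This depends on $J$ only pointwise.

\begin{lem}\label{lem:spiral}
For $\tau\in\R$ we have
\[
\vartheta\bigl(J,\tau W_\eps(J)\bigr)=\tau^2b^2\,d\ell+\sqrt\eps\,R(x,\theta,\sqrt\eps,\tau,J,\nabla J),
\]
where $R$ is smooth, periodic in $\theta$, affine in $\nabla J$, and vanishes off $\supp b$. It also depends smoothly on any parameters in $b$.
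\end{lem}

\begin{proof}
Put $A=\tau W_\eps(J)$ and $J_t=Je^{tA}$. The first term of \eqref{eq:alpha} integrates to one half of the divergence of $J_1-J$. This endomorphism has size $\sqrt\eps$, and its image lies in $\ker d\ell$ for every $\theta$. So differentiation of $\theta$ contributes nothing to its divergence, which is part of the remainder.

For the second term, note that $\partial_\theta A=-JA$. Hence $\dot J_t=JA+O(\eps)$ and $\nabla J_t=t\eps^{-1}d\ell\otimes A+O(1)$, where $O(1)$ is affine in $\nabla J$. Since $JAJ=A$ and $\tr A^2=8\eps\tau^2b^2$,
\[
\tfrac14\int_0^1\tr(\dot J_tJ_t\nabla J_t)\,dt=\tau^2b^2d\ell+O(\sqrt\eps).\qedhere
\]
\end{proof}

In particular, as a map $C^{1,\gamma}\to C^\gamma$, the remainder and its derivative are $O(\eps^{1/2-\gamma})$ on bounded sets.

Every $1$-form $\beta$ can be written as a finite sum
\begin{equation}\label{eq:decomp}
\beta=\sum_jb_j^2\,d\ell_j
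\end{equation}
with $b_j,\ell_j$ as above, and $b_j$ can be taken to depend smoothly on $\beta$ in a bounded finite-dimensional family. Indeed, use a partition of unity $\sum\varphi_i^2=1$ and the identity $\beta_kdx^k=(C+\frac12\beta_k)dx^k+(C-\frac12\beta_k)d(-x^k)$ for large $C$. We write $W_j$ for the spiral defined by $b_j,\ell_j$ and a wavelength $\eps_j$. The notation $\eps_1\gg\eps_2\gg\cdots$ means that each $\eps_j$ is chosen sufficiently small after the preceding ones.

\subsection{Removing the Cokernel}
The next argument follows the idea of regular zeros of the Hessian from control theory \cite[Chapter~20]{AS}.

\begin{prop}\label{prop:regular}
Every $J_0\in\AC(\omega)$ is a $C^1$-limit of regular structures $J$ with $\tilde\rho_J=\tilde\rho_{J_0}$.
\end{prop}

\begin{proof}
Let $\Pi$ be the $L^2$-projection onto $Y$. For $y$ in the unit ball of $Y$, decompose $y$ as in \eqref{eq:decomp} and put $w(y)=\sum_jW_j(J_0)$. For $v\in C^{2,\gamma}\cap Y^\perp$ let $u=w(y)+Pv$ and
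\[
H(\tau,v,y)=\tau^{-1}(1-\Pi)\Phi(\tau u)+\tau^{-2}\,\Pi\Phi(\tau u)\in C^\gamma .
\]
Since $\Phi(0)=0$ and $\Pi\Phi'(0)=0$, this extends smoothly to $\tau=0$, with
\[
H(0,v,y)=\Phi'(0)u+\Pi Q(u,u),\qquad Q=\tfrac12\Phi''(0).
\]
Differentiating Lemma~\ref{lem:spiral} in $\tau$ shows that $\Phi'(0)W_j$ and $Q(W_j,W_j)-b_j^2d\ell_j$ tend to zero in $C^\gamma$ as $\eps_j\to0$. By \eqref{eq:quasi} and an integration by parts,
\[
\|\Pi Q(u_1,u_2)\|\leq C\|u_1\|_{C^0}\|u_2\|_{C^1}.
\]
So the mixed terms $\Pi Q(W_j,Pv)$ and $\Pi Q(W_j,W_i)$, for $i<j$, also tend to zero. The same holds for the derivatives in $(v,y)$. For $\eps_1\gg\eps_2\gg\cdots$, the map $H(0,\cdot,\cdot)$ is thus as $C^1$-close as we like, on a fixed ball, to
\[
(v,y)\longmapsto\Phi'(0)Pv+\Pi Q(Pv,Pv)+y .
\]
This map vanishes at the origin and has invertible derivative there. Hence we can fix the $\eps_j$ so that $H(0,\cdot,\cdot)$ has a zero with invertible derivative. Such a zero persists for small $\tau>0$.

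We obtain sections $\tau u=(A,\psi)$, tending to zero in $C^{1,\gamma}$, at which $\Phi$ vanishes and $\Phi'$ is surjective. For small $\tau$ the equation $\Phi(\tau u)=0$ is a quasilinear elliptic system for $v$, so $v$ is smooth. By \eqref{eq:GST}, the variation of $\vartheta(J_0,A)$ differs from $\alpha(J,\dot J)$ by an exact form, where $J=J_0e^A$. Therefore $J$ is regular.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:regular} there is a regular base point $J_0$. Write $\rho-\tilde\rho_{J_0}=d\beta$ and decompose $\beta$ as in \eqref{eq:decomp}, with $K$ terms. For $v$ in the unit ball of $C^{2,\gamma}$, put $(A,\psi)=Pv$ and
\begin{gather*}
J^0=J_0e^A,\qquad J^j=J^{j-1}\exp W_j(J^{j-1}),\\
H(v)=\Phi(Pv)+\sum_{j=1}^K\vartheta\bigl(J^{j-1},W_j(J^{j-1})\bigr)-\beta .
\end{gather*}
Once $\eps_1,\dots,\eps_{j-1}$ are fixed, the map $v\mapsto J^{j-1}\in C^{1,\gamma}$ and its derivative are bounded. By Lemma~\ref{lem:spiral}, $H$ is therefore arbitrarily $C^1$-close to $v\mapsto\Phi(Pv)$ for $\eps_1\gg\eps_2\gg\cdots$. The latter map has invertible derivative at its zero $v=0$, so $H$ has a zero $v$ near the origin.

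The equation $H(v)=0$ is a quasilinear system of second order, whose leading coefficients are close to those of $\Phi'(0)P$. So $v$ is smooth. The exterior derivative of the form $H(v)=0$ is $\tilde\rho_{J^K}-\rho$.
\end{proof}

\section{Profiles}\label{sec:profiles}

Let $\T^K=(\R/2\pi\mathbb Z)^K$, with coordinates $\theta_1,\dots,\theta_K$. Bundles on $M$ are pulled back to $M\times\T^K$ without change of notation.

\begin{defn}
A \emph{profile} of length $K$ consists of functions $\ell_1,\dots,\ell_K$ on $M$ and sections $z_j(x,\theta_1,\dots,\theta_j)$ of $\mathbf E$ such that $z_j$ has mean zero in $\theta_j$ and $\Phi_{d\ell_j}z_j=0$. Its \emph{values} are
\[
\zeta^K=\nu(0)+\sum_{j=1}^K\nu_{d\ell_j}z_j,\qquad
\kappa^K=\kappa(0)+\sum_{j=1}^K\kappa_{d\ell_j}z_j .
\]
\end{defn}

Suppose we are given a family of loops in $V_{d\ell}$ of mean zero, parametrized by $M\times\T^K$ and with compact support in $\{d\ell\neq0\}$. By Lemma~\ref{lem:symbols}(2) it can be \emph{appended} to the profile. This adds the loops to $\zeta^K$ and leaves $\kappa^K$ unchanged.

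We use the basic lemma of convex integration in the following form.

\begin{lem}[{\cite[\S2.4.1]{Gr}, \cite[Chapters~2--3]{Sp}}]\label{lem:loops}
Let $X$ be a manifold and $\Omega\subset X\times\R^d$ an open set whose fibers $\Omega_x$ are connected and contain $0$ in their convex hull. Suppose that $\Omega$ contains the graph of a compactly supported smooth map $X\to\R^d$. Then there is a compactly supported smooth map $z\colon X\times\T^1\to\R^d$ with $z(x,\theta)\in\Omega_x$ and $\int z(x,\theta)\,d\theta=0$.
\end{lem}

\begin{prop}\label{prop:profile}
Suppose $(M,f)$ is not exceptional and let $h>\Psi(0)$ be a smooth function. Then there is a profile such that $|\zeta^K|^2+\kappa^K=h$ and $\zeta^K$ is good at every point of $M\times\T^K$.
\end{prop}

\begin{proof}
If $n\geq3$, the real rank $2n(n^2-1)/3$ of $\cN$ exceeds $m$. In this case, and also if $n=2$ and \eqref{eq:euler} vanishes, $\cN$ has a nowhere vanishing section and we put $M_0=M$.

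Otherwise $f$ is not constant. We then choose a ball $U$ and a function $\ell$ with $df(J_0\grad\ell)\neq0$ on $U$, and let $M_0$ be the complement of a smaller open ball $U'\Subset U$. Again $\cN$ has a section without zeros on $M_0$.

Put $\zeta_0=\nu(0)$. It is a section of the bundle of open balls
\[
\mathcal B=\{\zeta\in\cN\mid|\zeta|^2+\kappa(0)<h\}.
\]

\emph{Step 1: removing the zeros.} We claim that there are sections $\zeta_1,\dots,\zeta_K$ of bundles $V_{d\ell_j}$, compactly supported in balls $U_j$ on which $d\ell_j\neq0$, such that
\begin{equation}\label{eq:zetaj}
\zeta_0+\sum_j\zeta_j\neq0\ \text{ on }M_0,\qquad
\zeta_0+\sum_jt_j\zeta_j\in\mathcal B\ \text{ for all }t_j\in[0,1].
\end{equation}
For $n\geq3$, take a nowhere vanishing section $\hat\zeta$ that is $C^0$-close to $\zeta_0$. By Lemma~\ref{lem:symbols}(2) and a fixed partition of unity, $\hat\zeta-\zeta_0$ is a sum of small sections $\zeta_j$.

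For $n=2$, take any section $\hat\zeta$ of $\mathcal B$ without zeros on $M_0$. At each point $\hat\zeta-\zeta_0$ lies in some $V_\xi$. So for any $\delta>0$ we can cover $M$ by balls $U_j$ on which $\hat\zeta-\zeta_0$ is within $\delta$ of some $V_{d\ell_j}$. Let $\zeta_j$ be its projection to $V_{d\ell_j}$, multiplied by a partition of unity. The sums in \eqref{eq:zetaj} are then within $\delta$ of $\hat\zeta$ and of the segment $[\zeta_0,\hat\zeta]$, respectively. This proves the claim.

Suppose inductively that we have a profile of length $j-1$ with $\zeta^{j-1}+\sum_{i\geq j}\zeta_i\neq0$ over $M_0$. Over $U_j\times\T^{j-1}$, consider the open set $\Omega$ of all $z\in V_{d\ell_j}$ such that
\[
\dist(z,[0,\zeta_j])<\delta'\qquad\text{and, over $M_0$,}\qquad\zeta^{j-1}+z+\sum_{i>j}\zeta_i\neq0 .
\]
It contains the section $\zeta_j$. Each fiber is a convex neighbourhood of $0$, of dimension at least two, with at most one point removed. So Lemma~\ref{lem:loops} applies, and we append the resulting loops. For small $\delta'$ we end with a profile such that $\zeta^K\in\mathcal B$ everywhere and $\zeta^K\neq0$ over $M_0$.

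Put $\phi=h-|\zeta^K|^2-\kappa(0)>0$. If $M_0=M$, let $\beta_1=1$ and $\beta_2=0$. Otherwise choose smooth functions with $\beta_1^2+\beta_2^2=1$, where $\beta_1=0$ on $U'$ and $\beta_2\in C^\infty_c(U)$.

\emph{Step 2: adding $\beta_1^2\phi$.} For some $c>0$ the values over $M_0$ lie in the compact set
\[
\cK_1=\{\zeta\in\cN|_{M_0}\mid c\leq|\zeta|^2\leq h-\kappa(0)\}.
\]
By Lemma~\ref{lem:symbols}(2) we can cover $\cK_1$ by finitely many open sets $O_k\subset\cN$, each with a function $\ell'_k$ and a local unit section $v_k$ of $V_{d\ell_k'}$, such that the Hermitian product $(\zeta,v_k)$ is bounded away from zero on $O_k$. Choose $\varphi_k\in C_c^\infty(O_k)$ with $\sum\varphi_k^2=1$ on $\cK_1$.

Let $B(t)=1-t^2/4+\cdots$ be the mean of $e^{it\sin\theta}$. For $\zeta\in O_k$ the loop
\[
z=(\zeta,v_k)\bigl(B(t)^{-1}e^{it\sin\theta}-1\bigr)v_k
\]
has mean zero and satisfies $|\zeta+z|^2=|\zeta|^2+|(\zeta,v_k)|^2(B(t)^{-2}-1)$. Near $t=0$, the function $B^{-2}-1$ is the square of an odd local diffeomorphism. So for small $b$ we can choose $t$, smoothly in $(\zeta,b)$, such that
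\[
|\zeta+z|^2=|\zeta|^2+b^2,\qquad|z|\leq C|b| .
\]

We now perform $R$ rounds. Suppose that a round begins with the value $\zeta^*$. We append one such loop for each $k$ in turn, using the current value as $\zeta$ and
\[
b=R^{-1/2}\beta_1\,\phi^{1/2}\,\varphi_k(\zeta^*).
\]
During a round the value moves by $O(R^{-1/2})$. For large $R$ it therefore remains in $O_k$ on the support of the $k$-th amplitude, so the loops are defined and smooth. Each round increases $|\zeta|^2$ by exactly $\beta_1^2\phi/R$. In particular the values over $M_0$ remain in $\cK_1$, and one choice of $R$ serves for all rounds.

\emph{Step 3: adding $\beta_2^2\phi$.} This is needed only if $M_0\neq M$. Over $U$, choose a section $a$ of $E_{d\ell}$ with $|\nu_{d\ell}a|^2=2$. Put $b=\beta_2\phi^{1/2}$, let $\zeta$ be the current value, and extend the profile by
\[
z=b\,a\cos\theta-\frac{2b\langle\zeta,\nu_{d\ell}a\rangle\cos\theta+b^2\cos2\theta}{\kappa_{d\ell}\,p_{d\ell}}\;p_{d\ell}.
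\]
By Lemma~\ref{lem:symbols} this is again a profile, and $|\zeta|^2+\kappa$ increases by exactly $b^2$. It is now equal to $h$. The values are good, since $df\neq0$ on $U$ and they are non-zero over $M\setminus U$.
\end{proof}

\section{Analytic Part}\label{sec:analytic}

In \S\ref{ssec:approx} and \S\ref{ssec:correction} we assume that $J_0$ is regular and that $h>\Psi(0)$. We fix a profile as in Proposition~\ref{prop:profile} and let $\cK\subset\cN$ be the image of $\zeta^K$. This is a compact set of good points. We write $\partial_j=\partial/\partial\theta_j$, and $\partial_j^{-1}$ for the primitive of mean zero.

\subsection{Approximate Solutions}\label{ssec:approx}

\begin{prop}\label{prop:approx}
There are constants $C_*\geq3$ and $K'\geq1$ such that for all small $\eps>0$ there is a smooth section $u$ with
\[
\Phi(u)=0,\qquad\sqrt\eps\leq h-\Psi(u)\leq C_*\sqrt\eps,\qquad\|u\|_{C^{36}}\leq\eps^{-K'} .
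\]
Moreover $\|u\|_{C^{2/3}}$ and $\sup_M\dist(\nu(u),\cK)$ tend to zero with $\eps$.
\end{prop}

\begin{proof}
Let $c=2/\min(h-\Psi(0))$ and $t=1-c\sqrt\eps$, and put
\[
u_\eps=t\sum_{j=1}^K\eps^j(\partial_j^{-1}z_j)\bigl(x,\ell_1/\eps,\dots,\ell_j/\eps^j\bigr).
\]
Then $u_\eps=O(\eps)$ and $\nabla u_\eps=t\sum d\ell_j\otimes z_j+O(\eps)$. By \eqref{eq:quasi}, $\Phi(u_\eps)=O(\eps)$, and up to $O(\eps)$ the pair $(\nu(u_\eps),\kappa(u_\eps))$ equals $(1-t)(\nu(0),\kappa(0))+t(\zeta^K,\kappa^K)$. Since $|\zeta|^2+\kappa$ is convex,
\begin{equation}\label{eq:defect}
2\sqrt\eps-O(\eps)\leq h-\Psi(u_\eps)\leq C\sqrt\eps .
\end{equation}
Each further derivative costs at most a factor $\eps^{-K}$. With $\gamma=1/(4K)$, interpolation gives
\[
\|u_\eps\|_{C^{2/3}}\leq C\eps^{1/3},\qquad
\|u_\eps\|_{C^{1,\gamma}}\leq C\eps^{-1/4},\qquad
\|\Phi(u_\eps)\|_{C^\gamma}\leq C\eps^{3/4}.
\]

Let $G=(\Phi'(0)P)^{-1}$ and $F(v)=v-G\,\Phi(u_\eps+Pv)$. Since $\Phi\colon C^{2/3}\to C^{-1/3}$ is smooth, $F$ is a contraction of a ball $\|v\|_{C^{5/3}}\leq C\eps$ into itself. For $v\in C^{2,\gamma}$ in this ball, \eqref{eq:quasi} gives
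\begin{align*}
\|\Phi(u_\eps+Pv)&-\Phi(u_\eps)-\Phi'(0)Pv\|_{C^\gamma}\\
&\leq C\|u_\eps+Pv\|_{C^\gamma}\|v\|_{C^{2,\gamma}}+C\|Pv\|_{C^\gamma}\bigl(1+\|u_\eps\|_{C^{1,\gamma}}\bigr)\\
&\leq C\eps^{1/3}\|v\|_{C^{2,\gamma}}+C\eps^{3/4}.
\end{align*}
So the iterates of $0$, and hence the fixed point $v$, satisfy $\|v\|_{C^{2,\gamma}}\leq C\eps^{3/4}$.

Put $u=u_\eps+Pv$. Then $\Phi(u)=0$, while $\nu$ and $\Psi$ have changed by $O(\eps^{3/4})$. With \eqref{eq:defect}, this proves everything except smoothness and the $C^{36}$-bound. For these, note that $\Phi(u)=0$ is a uniformly elliptic system for $v$, with leading coefficients bounded in $C^\gamma$. Differentiating it repeatedly and applying the Schauder estimates bounds each $C^k$-norm of $v$ by a power of $1/\eps$.
\end{proof}

\subsection{The Correction Step}\label{ssec:correction}

We now let the symbols depend on $u$, so that \eqref{eq:L} is a function of $(x,u,\zeta)$. The two conditions in Lemma~\ref{lem:good} are open. By compactness of $\cK$ there are $\varrho>0$, new functions $\ell_1,\dots,\ell_I$ on $M$, and smooth maps $\varphi_j,a_j,R_j$ of $(x,u,\zeta)$ with the following properties. Abbreviate $L_j=L_{d\ell_j}$ and $\nu_j=\nu_{d\ell_j}$. Then $\sum\varphi_j^2=1$ wherever $|u|\leq\varrho$ and $\dist(\zeta,\cK)\leq\varrho$, and
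\begin{equation}\label{eq:data}
L_ja_j=0,\qquad|\nu_ja_j|^2=2,\qquad L_jR_j=\mathrm{id}\qquad\text{on }\supp\varphi_j .
\end{equation}
We take $\varrho$ so small that \eqref{eq:inverse} is uniformly elliptic and invertible for $\|u\|_{C^{2/3}}\leq\varrho$. Call $u$ \emph{admissible} if $\|u\|_{C^{2/3}}\leq\varrho$ and $\dist(\nu(u),\cK)\leq\varrho$ everywhere.

For a parameter $\mu\geq1$ and a section $F$ over $M$ or $M\times\T^I$, put
\[
|F|_k=\max_{i+|\beta|\leq k}\ \mu^{-i}\sup|\nabla^i\partial_\theta^\beta F| .
\]

\begin{lem}\label{lem:correction}
Let $r,q>0$ and constants $C_0,C_1,\dots$ be given. For all sufficiently large $\mu$ the following holds, with $\eta=\mu^{-r}$. Suppose that $u$ is admissible, $\phi\geq\frac12$ is a function on $M$, and
\begin{equation}\label{eq:hyp}
|u|_k+|\nu(u)|_k+|\phi|_k+\eta^{-2}\mu^{10}|\Phi(u)|_k\leq C_k\qquad\text{for all }k .
\end{equation}
Then there is a smooth section $w$ with
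\begin{gather*}
|\Phi(u+w)|+|\Psi(u+w)-\Psi(u)-\eta^2\phi|\leq\mu^{-q},\\
\|w\|_{C^1}+\|\nu(u+w)-\nu(u)\|_{C^0}\leq C'\eta,\qquad\|w\|_{C^k}\leq C'_k\,\mu^{10Ik}.
\end{gather*}
The constants $C',C'_k$ do not depend on $\mu$, $u$ or $\phi$.
\end{lem}

\begin{proof}
Let $\mathcal R=P(\Phi'(u)P)^{-1}$, a right inverse of $\Phi'(u)$. If $\Phi'(u)Pv=y$, then $\|v\|_{C^0}\leq C\|y\|_{C^0}$ by \eqref{eq:inverse}. On balls of radius $1/\mu$, rescaled to unit size, the coefficients of $\mu^{-2}\Phi'(u)P$ are bounded in every $C^k$. The interior Schauder estimates therefore give
\begin{equation}\label{eq:R}
|\mathcal Ry|_k\leq C\mu|y|_k\qquad(k\geq1).
\end{equation}

\emph{Lifting to the torus.} Put $\eps=\mu^{-10}$. We construct $w$ on $M\times\T^I$ and then restrict it to $\theta_j=\ell_j(x)/\eps^j$. Accordingly, in $\Phi,\nu,\kappa$ and $\Psi$ we replace $\nabla$ by
\[
D=\nabla+\sum_j\eps^{-j}d\ell_j\otimes\partial_j .
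\]
A section over $M\times\T^I$ decomposes uniquely as $F=F^0+F^1+\dots+F^I$, where $F^0$ is its mean and $F^j$ depends only on $x,\theta_1,\dots,\theta_j$ and has mean zero in $\theta_j$. Write $F^+=F-F^0$. The decomposition commutes with $D$ and with the linearized operators at $u$.

Evaluate $\varphi_j,a_j,R_j,L_j$ at $(x,u,\nu(u))$, and let $Z_j\subset M$ be the closed set where this point lies in $\supp\varphi_j$. Call $F$ \emph{adapted} if, for every $j$, we have $\partial_jF=0$ over $M\setminus Z_j$. Then $F^j$ vanishes over $M\setminus Z_j$. Adaptedness is preserved by $D$, by pointwise operations and by passing to components.

\emph{The ansatz.} Let $\tau=\max(\eta^{1/2},\mu^{-1})$. The unknown $X=(c,b,y)$ consists of a function $c$ on $M$ with $|c|\leq\frac14$, an adapted section $b=b^+$ of $T^*M\oplus\R$, and a $1$-form $y$ on $M$. Put
\begin{gather*}
z_j=\sqrt{\phi+c}\;\varphi_ja_j\cos\theta_j+\tau R_jb^j,\\
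w=\eta\sum_{j=1}^I\eps^j\partial_j^{-1}z_j+\eta^2\mu^{-5}\mathcal Ry .
\end{gather*}
Then $w$ is adapted, and $L_jz_j=\tau b^j$ by \eqref{eq:data}.

In the rest of the proof, $O(\beta)$ denotes $\beta$ times an expression in $X$ which, for every $k\geq1$, is bounded and Lipschitz from $|\cdot|_{k+1}$ to $|\cdot|_k$ on bounded sets, uniformly in large $\mu$. All our expressions are built from smooth pointwise maps, averages, $\mathcal R$ and one derivative. The estimates below thus follow from the product and chain rules, using \eqref{eq:hyp} and \eqref{eq:R}. To begin with,
\begin{equation}\label{eq:w}
\begin{gathered}
w^+=O(\eta\mu^{-10}),\qquad w^0=O(\eta^2\mu^{-4}),\qquad\nabla w^0=O(\eta^2\mu^{-3}),\\
Dw=\eta\sum_jd\ell_j\otimes z_j+O(\eta\mu^{-3}).
\end{gathered}
\end{equation}

\emph{The error.} Consider the adapted section
\[
\mathcal E=(\mathcal E_\Phi,\mathcal E_\Psi)=\bigl(\Phi(u+w),\ \Psi(u+w)-\Psi(u)-\eta^2\phi\bigr).
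\]
For an operator of the form \eqref{eq:quasi}, the linearization at $u$ has zeroth order coefficient $O(\mu)$. The Taylor remainder is
\begin{equation}\label{eq:remainder}
\bigl[\mathsf A(u+w)-\mathsf A(u)\bigr]Dw+O(\eta^2\mu^{-7})=O(\eta^2\mu^{-4}).
\end{equation}
Applying this to $\nu$ and $\kappa$, we find
\begin{equation}\label{eq:EPsi}
\mathcal E_\Psi=\Psi'(u)w+\eta^2\Bigl|\sum_j\nu_jz_j\Bigr|^2-\eta^2\phi+O(\eta^2\mu^{-3}).
\end{equation}
We look at three components of $\mathcal E$.

First, by \eqref{eq:w}, \eqref{eq:remainder} and \eqref{eq:EPsi}, and since $\eta$ and $\mu^{-2}$ are at most $\tau^2$,
\[
\mathcal E^+=\eta\sum_jL_jz_j+O(\eta\mu^{-3})+O(\eta^2)=\eta\tau\bigl(b+O(\tau)\bigr).
\]

Second, the $\nu_jz_j$ are mutually orthogonal in $L^2(\T^I)$. By \eqref{eq:data}, the mean of $|\sum\nu_jz_j|^2$ is therefore $\phi+c+O(\tau)$. As $\Psi'(u)w^0=O(\eta^2\mu^{-3})$, we get
\[
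\mathcal E^0_\Psi=\eta^2\bigl(c+O(\tau)\bigr).
\]

Third, split the first term of \eqref{eq:remainder} as
\[
\bigl[\mathsf A(u+w)-\mathsf A(u+w^0)\bigr]Dw+\bigl[\mathsf A(u+w^0)-\mathsf A(u)\bigr]Dw .
\]
The first summand is $O(\eta^2\mu^{-10})$. The mean of the second is $[\mathsf A(u+w^0)-\mathsf A(u)]\nabla w^0=O(\eta^2\mu^{-7})$. Since $\Phi'(u)w^0=\eta^2\mu^{-5}y$ and $\Phi(u)=O(\eta^2\mu^{-10})$,
\[
\mathcal E^0_\Phi=\eta^2\mu^{-5}\bigl(y+O(\tau)\bigr).
\]

\emph{Iteration.} Taken together, these formulas say that
\[
\bigl(\eta^{-2}\mathcal E^0_\Psi,\ \eta^{-1}\tau^{-1}\mathcal E^+,\ \eta^{-2}\mu^5\mathcal E^0_\Phi\bigr)=X-\tau\mathcal S(X),\qquad\mathcal S=O(1).
\]
Put $X_0=0$ and $X_{i+1}=\tau\mathcal S(X_i)$. Any fixed number of these iterates is defined when $\mu$ is large, and by induction on $i$,
\[
|X_i|_k\leq C_{i,k}\tau,\qquad|X_{i+1}-X_i|_k\leq C_{i,k}\tau^{i+1}\qquad\text{for all }k\geq1 .
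\]
So for $X=X_i$ we have $|\mathcal E|\leq C\tau^{i+1}$. Since $\tau$ is a fixed negative power of $\mu$, this is at most $\mu^{-q}$ for a suitable $i$ and all large $\mu$. The bounds on $w$ and $\nu$ follow from \eqref{eq:w} and \eqref{eq:remainder}, because each derivative of the restriction costs at most $C\eps^{-I}=C\mu^{10I}$.
\end{proof}

\subsection{Proof of Main Theorem}

It remains to prove Theorem~\ref{thm:main}(2). Put $h=2\Lambda(\rho)-e^{2f}T$. By \eqref{eq:conf} and \eqref{eq:diff}, the hypothesis on $T$ says that $h>\Psi(0)$, and it suffices to find a smooth, $C^0$-small solution of
\begin{equation}\label{eq:system}
\Phi(u)=0,\qquad\Psi(u)=h .
\end{equation}
The inequality $h>\Psi(0)$ is stable under $C^1$-small changes of $J_0$. By Proposition~\ref{prop:regular} we may thus assume that $J_0$ is regular.

For $r>0$ let $k(r)=\lceil r\rceil+35$. Say that $u$ is of \emph{type $(r,\lambda)$} if, with $\delta=\lambda^{-r}$,
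\[
\|u\|_{C^k}\leq\lambda^k\ \ (1\leq k\leq k(r)),\qquad
\delta\leq h-\Psi(u)\leq C_*\delta,\qquad
|\Phi(u)|\leq\delta\lambda^{-30}.
\]
Call $u$ \emph{strictly admissible} if it is admissible with $\varrho/2$ in place of $\varrho$.

\begin{lem}\label{lem:stage}
For every $r>0$ there is $\lambda(r)$ with the following property. Let $\lambda\geq\lambda(r)$, $\lambda'=\lambda^{31I}$ and $r'\in\{r,r+1\}$. If $u$ is strictly admissible and of type $(r,\lambda)$, then there is a smooth $u'$ of type $(r',\lambda')$ with
\begin{equation}\label{eq:increment}
\|u'-u\|_{C^1}+\|\nu(u')-\nu(u)\|_{C^0}\leq\lambda^{-r/4}.
\end{equation}
\end{lem}

\begin{proof}
Constants in this proof may depend on $r$, but not on $\lambda$ or $u$. Applying a smoothing operator of Nash \cite{Na2} at scale $\lambda^{-2}$, we obtain $\bar u$ with
\begin{gather*}
\|\bar u\|_{C^k}\leq C_k\lambda^{2k}\quad\text{for all }k,\\
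\|\bar u-u\|_{C^1}\leq C\lambda^{-2(k(r)-1)}\|u\|_{C^{k(r)}}\leq C\lambda^{2-k(r)}.
\end{gather*}
Since $\|u\|_{C^1}\leq\lambda$ and $\nu(u)$ is bounded, passing from $u$ to $\bar u$ changes $\Phi$, $\nu$ and $\Psi$ by at most $C\delta\lambda^{-32}$. In particular $\bar u$ is admissible for large $\lambda$.

Put $\delta'=(\lambda')^{-r'}$ and define $\phi$ by
\[
\delta\phi=h-\Psi(\bar u)-2\delta' .
\]
Then $\frac12\leq\phi\leq2C_*$. Each of $\phi$, $\nu(\bar u)$ and $\delta^{-1}\lambda^{30}\Phi(\bar u)$ is bounded in $C^0$ and has $C^k$-norm at most $C_k\lambda^{2k+r+34}$. This is at most $C_k\lambda^{3k}$ for $k\geq r+34$. By interpolation, a bound of the latter form holds for all $k$. So \eqref{eq:hyp} is satisfied by $\bar u$, with $\mu=\lambda^3$ and $\eta=\sqrt\delta$.

Apply Lemma~\ref{lem:correction} with $q=11I(r+31)$, so that $\mu^{-q}\leq\delta'(\lambda')^{-30}$, and put $u'=\bar u+w$. Then
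\[
\delta'\leq h-\Psi(u')\leq3\delta',\qquad|\Phi(u')|\leq\delta'(\lambda')^{-30}.
\]
Also $\|u'\|_{C^k}\leq C_k\lambda^{30Ik}\leq(\lambda')^k$ for $1\leq k\leq k(r')$ and large $\lambda$. Finally, the left hand side of \eqref{eq:increment} is at most $C\sqrt\delta$.
\end{proof}

For small $\eps$, Proposition~\ref{prop:approx} provides a section $u_0$ of type $(r_0,\lambda_0)$, where $r_0=1/(2K')$ and $\lambda_0=\eps^{-K'}\geq\lambda(r_0)$. We apply Lemma~\ref{lem:stage} repeatedly and obtain sections $u_i$ of type $(r_i,\lambda_i)$, with $\lambda_{i+1}=\lambda_i^{31I}$. We choose $r_{i+1}=r_i+1$ if $\lambda_{i+1}\geq\lambda(r_i+1)$, and $r_{i+1}=r_i$ otherwise. Then $\lambda_i\geq\lambda(r_i)$ for all $i$, and $r_i\to\infty$.

The increments \eqref{eq:increment} add up to at most $\sum_i\lambda_i^{-r_0/4}$, which tends to zero with $\eps$. For small $\eps$, all the $u_i$ are therefore strictly admissible and as $C^0$-small as we wish.

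Fix $k$. As soon as $k(r_i)\geq2k$, interpolation between $C^0$ and $C^{2k}$ gives
\[
\|u_{i+1}-u_i\|_{C^k}\leq C_k\,\lambda_i^{-r_i/8}\lambda_{i+1}^k=C_k\,\lambda_i^{31Ik-r_i/8}.
\]
This is summable because $r_i\to\infty$. Hence $u_i$ converges in $C^\infty$, and the limit $u=(A,\psi)$ solves \eqref{eq:system}. The structure $J=J_0e^A$ has $\tilde\rho_J=\rho$ and $\tilde s^g_J=T$. \qed

\end{document}
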